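\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sharp bounds for coincidences on orbits]{Sharp bounds for coincidences on orbits and $p$-group quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on $X$ without fixed points, and let $f:X\to\R^m$ be continuous. Karasev and Volovikov proved that the orbits on which $f$ takes some value $k$ times form a set whose genus falls short of the genus of $X$ by at most $(m-1)(|G|-1)+k-1$. We replace this constant by one that, up to a term of order $\log|G|$, comes from the $p$-group quotients of $G$ alone. The new constant is the best possible for all $p$-tori and all $m,k$. It is also the best possible for all groups of squarefree order, provided that $m\ge 3$ and $G$ has a normal subgroup of prime index with fewer than $k$ elements. In these cases we obtain the exact genus of the space of configurations without $k$-fold points.
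\end{abstract}

\maketitle

\section{Introduction}

We study how large the set of orbits of a finite group must be on which a continuous map to $\R^m$ takes the same value at least $k$ times. For the group of order two this is the subject of the Borsuk--Ulam theorem. Throughout, $G$ is a finite group of order $q$, the integers $m,k$ satisfy $m\ge1$ and $2\le k\le q$, and $p,r$ are primes. A \emph{$p$-torus} is a group $(\Z/p)^n$ with $n\ge1$.

\begin{defn}
Let $D_G$ be the disjoint union of the orbits $G/H$ over all proper subgroups $H$. A $G$-space $X$ is \emph{fixed point free} if $X^G=\emptyset$. Its \emph{genus} $g_G(X)$ is the least $n$ for which there is a $G$-map from $X$ to the $n$-fold join $D_G^{*n}$. We put $g_G(\emptyset)=0$.
\end{defn}

\begin{defn}
For a map $f$ on a $G$-space $X$, let $A(f,k)$ consist of those $x$ for which $g\mapsto f(gx)$ takes some value at least $k$ times. If $f$ is real-valued, let $A'(f,k)$ consist of those $x$ for which this function takes its maximum at least $k$ times.
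\end{defn}

Partial coincidences were studied by Cohen and Lusk~\cite{cl} for groups of prime order, and by Volovikov~\cite{vol2005,vol2007} for $p$-tori. The following result for arbitrary groups is the main theorem of Karasev and Volovikov~\cite{kv}.

\begin{thm}
\label{old}
Let $X$ be a paracompact fixed point free $G$-space, let $f=(f_1,f'):X\to\R\oplus\R^{m-1}$ be continuous, and put $\beta_0=(m-1)(q-1)+k-1$. Then
$$
g_G(A(f,k))\ge g_G(A'(f_1,k)\cap A(f',q))\ge g_G(X)-\beta_0 .
$$
\end{thm}

Let $b(G,m,k)$ be the least number $b$ such that $g_G(A(f,k))\ge g_G(X)-b$ for all such $X$ and $f$. For a $p$-torus, the results of~\cite{kv} give $b=\beta_0$ when $m=1$, $q=p$ or $k>q/2$, and those of Karasev~\cite{kar} give $b\ge(m-1)(q-q/p)+k-1$ in general. The gap between the two bounds is left open in~\cite{kv}, as is the case of other groups, even for $k=q$. Later, Blagojevi\'c, L\"uck and Ziegler~\cite{blz} estimated the Fadell--Husseini index of the classical configuration space under a $p$-torus and derived further coincidence theorems. We know of no earlier upper bound on $b$ that improves on $\beta_0$ for general $G$, $m$ and $k$.

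Our constant is built from the following data.

\begin{defn}
Let $\ell(G)$ be the greatest length $n$ of a chain of subgroups $1=H_0<\dots<H_n=G$, so that $\ell(G)\le\log_2q$. Let $N_p$ be the smallest normal subgroup for which $G_p=G/N_p$ is a $p$-group, and put
$$
q_p=|G_p|,\qquad k_p=\lceil k/|N_p|\rceil .
$$
We call $p$ \emph{active} if $k>|N_p|$. In this case $2\le k_p\le q_p$.
\end{defn}

\begin{defn}
For a prime power $q$ put
$$
\gamma(m,q,k)=1+\min_{h\mid q,\ h\ge k}\ \frac qh\bigl((m-1)(h-1)+k-2\bigr).
$$
If $G$ is a $p$-group, put $\beta=\gamma(m,q,k)$. Otherwise put
$$
\beta=\max\Bigl\{\ell(G)+2,\ \max_{p\ \mathrm{active}}\bigl(\gamma(m,q_p,k_p)+\ell(N_p)\bigr)\Bigr\}.
$$
A maximum over the empty set is taken to be $0$.
\end{defn}

Explicitly,
\begin{equation}
\label{explicit}
\gamma(m,q,k)=\beta_0-\Bigl(\frac q{h_0}-1\Bigr)\max\{m+1-k,\,0\},
\end{equation}
where $h_0$ is the least divisor of $q$ with $h_0\ge k$.

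\begin{thm}
\label{main}
Under the hypotheses of Theorem~\ref{old},
$$
g_G(A(f,k))\ge g_G(X)-\beta .
$$
Moreover, $g_G(A'(f_1,k)\cap A(f',q))\ge g_G(X)-\beta'$, where
$$
\beta'=\max\Bigl\{\ell(G)+2,\ \max_{q_p>1}\bigl((m-1)(q_p-1)+k_p-1+\ell(N_p)\bigr)\Bigr\}.
$$
\end{thm}

If $q$ is not a prime power, then $\beta<\beta_0$ for all $m\ge2$ and all $k$. For a $p$-group we have $\beta\le\beta_0$, with strict inequality exactly when $k\le\min\{m,q/p\}$.

\begin{defn}
We call $G$ \emph{complemented} if $G=A\rtimes B$, where $B$ is a direct product of groups of prime order and $A$ is a direct product of $B$-invariant subgroups of prime order. The name comes from~\cite{hall}. Examples are all products of tori for different primes and, by H\"older's theorem, all groups of squarefree order.
\end{defn}

\begin{thm}
\label{sharp}
The constant $\beta$ is sharp in the following sense.
\begin{enumerate}
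\item If $G$ is a $p$-torus, then $b(G,m,k)=\beta$ for all $m$ and $k$.
\item If $G$ is complemented, $m\ge3$, and some prime is active, then
$$
b(G,m,k)=\beta=\max_{p\ \mathrm{active}}\bigl(\gamma(m,q_p,k_p)+\ell(N_p)\bigr).
$$
\item If $G_p$ is a $p$-torus for every active $p$, then
$$
\beta-\ell(G)-1\le b(G,m,k)\le\beta .
$$
\end{enumerate}
\end{thm}

For instance, let $m\ge3$ and let $G$ be cyclic of squarefree order, with $t$ prime divisors of which $p$ is the largest. Then $b(G,m,q)=m(p-1)+t-1$, whereas $\beta_0=m(q-1)$. For $G=\Z/6$ the constant $5m$ is thus replaced by $2m+1$. We can also say exactly when the old constant is the right one.

\begin{cor}
\label{when}
If $G$ is a $p$-torus and $k>q/p$, then $b(G,m,k)=\beta_0$ for all $m$. For every other pair $(G,k)$ we have $b(G,m,k)<\beta_0$ for all large $m$.
\end{cor}

The passage to $p$-group quotients rests on a general property of the genus.

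\begin{thm}
\label{reduction}
Let $X$ be a finite fixed point free $G$-CW complex, and put $\mu=\max_{q_p>1}g_{G_p}(X^{N_p})$. Then
$$
\mu\le g_G(X)\le\max\{\mu,3\}+\ell(G)-1 .
$$
\end{thm}

It has long been known that, for groups not of prime power order, spheres of arbitrarily high dimension may have bounded genus. See Conner and Floyd~\cite{cf}, Bartsch~\cite{bar}, Basu and Ghosh~\cite{bg}, and the example in~\cite[Section~3]{kv}. Theorem~\ref{reduction} is a quantitative form of this phenomenon that applies to every finite complex.

We do not determine $b(G,m,k)$ for all groups. In particular, for $p$-groups other than tori the constant $\beta$ need not be optimal, as Corollary~\ref{when} shows. For cyclic $p$-groups, related Borsuk--Ulam theorems are proved by $K$-theory in~\cite{crabb}.

Section~\ref{sec-genus} collects the properties of the genus that we need. Section~\ref{sec-quot} contains the reduction to $p$-group quotients. The configuration-like spaces are introduced in Section~\ref{sec-conf}, and their genus is estimated from above and below in Section~\ref{sec-bounds}. The coincidence theorems follow in Section~\ref{sec-proofs}.

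\section{Properties of the fixed point free genus}
\label{sec-genus}

By a $G$-complex we mean a $G$-CW complex. The first three facts below can be found in~\cite[Sections~3 and~6]{kv}. The fourth holds because $(D_G^{*n})^N=D_{G/N}^{*n}$.

\begin{enumerate}
\item (Monotonicity) A $G$-map $X\to Y$ gives $g_G(X)\le g_G(Y)$.
\item (Dimension) A finite fixed point free $G$-complex $K$ has $g_G(K)\le\dim K+1$.
\item (Preimages) Let $X$ be paracompact and fixed point free, let $F:X\to E$ be a $G$-map, and let $\Delta\supseteq E^G$ be closed and invariant. Then $g_G(F^{-1}(\Delta))\ge g_G(X)-g_G(E\setminus\Delta)$.
\item (Fixed sets) For a proper normal subgroup $N$ we have $g_{G/N}(X^N)\le g_G(X)$.
\end{enumerate}

\begin{defn}
Let $P$ be a $p$-torus. A finite-dimensional $\F_p[P]$-module is \emph{negligible} if it has a filtration whose quotients are induced from proper subgroups.
\end{defn}

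This property is preserved by taking duals, by tensoring with any finite-dimensional module, and by pulling back along a surjection of $p$-tori. The next statement is~\cite[Theorem~1]{kar} combined with~\cite[Proposition~4.7]{vol2005}.

\begin{thm}
\label{karasev}
Let $P$ be a $p$-torus and $X$ a connected finite fixed point free $P$-complex. If $\widetilde H^i(X;\F_p)$ is negligible for all $i<d$, then $g_P(X)\ge d+1$.
\end{thm}

To use this theorem for other groups we employ a variant of the basic construction from the theory of reflection groups~\cite[Chapter~5]{davis}.

\begin{defn}
\label{def-U}
Suppose that $G$ is generated by a $p$-torus $P$ and by subgroups $Z_1,\dots,Z_s$, each normalized by $P$. For a $G$-space $X$ put
$$
U(X)=\bigl(X\times(\Z/p)^s\bigr)/\sim,
$$
where $(x,a)\sim(x,a')$ if $a_i=a_i'$ for every $i$ with $x\notin X^{Z_i}$. Since $P$ preserves each $X^{Z_i}$, the $p$-torus $\widehat P=P\times(\Z/p)^s$ acts on $U(X)$ factor by factor.
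\end{defn}

\begin{lem}
\label{mirror}
If $X$ is fixed point free, then so is $U(X)$, and $g_{\widehat P}(U(X))\le g_G(X)$.
\end{lem}

\begin{proof}
If $[x,a]$ is fixed by $\widehat P$, then $x$ is fixed by $P$ and by every $Z_i$, hence by $G$. A $G$-map $X\to D_G^{*n}$ induces a $\widehat P$-map $U(X)\to U(D_G^{*n})$. The target is a finite fixed point free $\widehat P$-complex of dimension $n-1$.
\end{proof}

\section{Genus and $p$-group quotients}
\label{sec-quot}

Call a proper subgroup \emph{large} if it contains some $N_p$. Its index is then a power of $p$, so $p$ is unique. For a normal subgroup $N$ of a finite group $H$ we have $\ell(H)=\ell(N)+\ell(H/N)$, because each step of a chain in $H$ enlarges either the intersection with $N$ or the image in $H/N$.

\begin{thm}
\label{compress}
Let $K$ be a finite fixed point free $G$-complex and let $d\ge\ell(G)+1$ be an integer. If $\dim K^H\le d-\ell(H)$ for every large subgroup $H$, then $g_G(K)\le d+1$.
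\end{thm}

We shall map $K$ to an infinite fixed point free complex $Y$ and then push any finite subcomplex of $Y$ into dimension $d$. The use of Smith theory to control chain modules goes back to Oliver~\cite{oliver}. Lengths of subgroup chains enter dimension estimates for classifying spaces in a similar way in~\cite{lueck}.

First attach to $K$ finitely many equivariant cells of dimensions $0,1,2$ with proper stabilizers, so that $K^H$ becomes nonempty and simply connected for every proper $H$. The hypothesis is preserved, since $d-\ell(H)\ge2$. We keep this $K$ until the end of the proof.

\begin{lem}
\label{local}
There are a fixed point free $G$-complex $Y$ and a cellular $G$-map $K\to Y$ such that, for every proper subgroup $H$ and every prime $r$:
\begin{enumerate}
\item $Y^H$ is nonempty and simply connected;
\item $H_i(Y^H;\Z)=H_i(Y^H;\F_r)=0$ for $i>d-\ell(H)$;
\item if $H\supseteq N_r$, then $K^H\to Y^H$ is an isomorphism on $\F_r$-homology;
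\item if $H\not\supseteq N_r$, then $Y^H$ is $\F_r$-acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
We use the functorial localization $T\to T_{(p)}$ of Bousfield and Kan~\cite[Chapter~V]{bk}. For simply connected $T$ the space $T_{(p)}$ is simply connected, and the map induces $\widetilde H_*(T_{(p)})\cong\widetilde H_*(T)\otimes\Z_{(p)}$. Put
$$
\Psi(G/H)=
\begin{cases}
\emptyset, & H=G,\\
(K^H)_{(p)}, & N_p\subseteq H\ne G,\\
\text{a point}, & \text{otherwise.}
\end{cases}
$$
If $H\supseteq N_p$ and there is a $G$-map $G/H\to G/H'$, then $H'\supseteq N_p$. So $\Psi$ is a contravariant functor on the orbit category, and it receives a natural map from $G/H\mapsto K^H$. By Elmendorf's theorem~\cite{elm}, this natural map is realized, up to weak equivalence, by the fixed sets of a $G$-map from $K$ to a $G$-complex $Y$. Properties (1)--(4) follow from those of the localization.
\end{proof}

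For a proper subgroup $H$ let $W_H=N_G(H)/H$ be its Weyl group, and put
$$
Y^{>H}=\bigcup_{L>H}Y^L,\qquad C_*(H)=C_*(Y^H,Y^{>H};\Z).
$$
The cellular complex $C_*(H)$ is spanned by the cells with stabilizer exactly $H$, so it consists of free $\Z[W_H]$-modules.

\begin{lem}
\label{vanish}
The complexes $C_*(H)$ and $C_*(H)\otimes\F_r$ have no homology in degrees above $d-\ell(H)$.
\end{lem}

\begin{proof}
Use descending induction on $H$. Sorting cells by their stabilizers gives a finite filtration of $C_*(Y^{>H})$ with quotients $C_*(L)$, where $H<L<G$. Since $\ell(L)>\ell(H)$, the space $Y^{>H}$ has no homology above degree $d-\ell(H)-1$. Now apply Lemma~\ref{local}(2) and the exact sequence of the pair.
\end{proof}

\begin{lem}
\label{bounded}
For every $r$-subgroup $R\le W_H$, the complex $C_*(H)\otimes_{\Z[R]}\F_r$ has homology in only finitely many degrees.
\end{lem}

\begin{proof}
Suppose first that $H\supseteq N_r$. By Lemma~\ref{local}(3) and the Mayer--Vietoris sequence, the map $C_*(K^H,K^{>H};\F_r)\to C_*(H)\otimes\F_r$ is a homology isomorphism. Both complexes are free over $\F_r[R]$ and bounded below, so the map is an $R$-equivariant chain homotopy equivalence. The claim follows because $K$ is finite.

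For $H\not\supseteq N_r$ we use descending induction on $H$. By Lemma~\ref{vanish} we may assume $R\ne1$. Write $R=S/H$. The group $N_r$ has no nontrivial $r$-group quotient, so $N_r\subseteq S$ would imply $N_r\subseteq H$. Hence $Y^L$ is $\F_r$-acyclic whenever $H\le L\le S$. The union
$$
T=\bigcup_{H<L\le S}Y^L
$$
is $\F_r$-acyclic as well, since its terms form a family closed under intersection. Thus $E_*=C_*(Y^H,T;\F_r)$ is an acyclic, bounded below complex of free $\F_r[R]$-modules. It is contractible, and so $E_*\otimes_{\F_r[R]}\F_r$ is acyclic.

The complex $E_*$ is spanned by the cells whose stabilizers $L$ satisfy $L\cap S=H$. It maps onto $C_*(H)\otimes\F_r$. The kernel has a finite filtration with one quotient for each $S$-conjugacy class of such subgroups $L\ne H$. This quotient is induced to $R$ from the complex $C_*(L)\otimes\F_r$ over the group $R_L=N_S(L)/H$. As $L\cap S=H$, the group $R_L$ embeds in $W_L$.

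All these complexes are free over $\F_r[R]$, so the short exact sequences stay exact after taking $R$-coinvariants. By induction each $C_*(L)\otimes_{\Z[R_L]}\F_r$ has homology in finitely many degrees. The same then holds for the coinvariants of the kernel, and hence for $C_*(H)\otimes_{\Z[R]}\F_r$.
\end{proof}

\begin{lem}
\label{flat}
Let $n>d$ and $M=C_n(H)/\partial C_{n+1}(H)$. For any finitely many chains $c_1,\dots,c_t\in C_n(H)$ there is a $W_H$-homomorphism $\theta:C_{n-1}(H)\to M$ with $\theta(\partial c_i)=[c_i]$ for all $i$.
\end{lem}

\begin{proof}
Write $W=W_H$ and $Q=C_{n-1}(H)/\partial C_n(H)$. By Lemma~\ref{vanish}, the part of $C_*(H)$ in degrees $\ge n-1$ is a free resolution of $Q$. In particular, the sequence
\begin{equation}
\label{pure}
0\longrightarrow M\stackrel{\partial}{\longrightarrow}C_{n-1}(H)\longrightarrow Q\longrightarrow0
\end{equation}
is exact. Also $\Tor_1^{\Z}(Q,\F_r)=H_n(C_*(H)\otimes\F_r)=0$ for every $r$, so $Q$ is torsion-free. For a Sylow $r$-subgroup $R$ of $W$ and large $j$, Lemma~\ref{bounded} gives
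$$
H_j(R;Q/rQ)=H_{n-1+j}\bigl(C_*(H)\otimes_{\Z[R]}\F_r\bigr)=0 .
$$
By the Nakayama--Rim theorems~\cite[Chapter~IX, \S\S4--5]{serre}, a torsion-free module with this property for all $r$ is cohomologically trivial, and so is its tensor product over $\Z$ with any $W$-module $A$. Therefore $\Tor_1^{\Z[W]}(Q,A)=H_1(W;Q\otimes A)=0$ for all $A$. That is, $Q$ is flat over $\Z[W]$.

Villamayor's criterion~\cite[Theorem~4.23]{lam} says that, if a free module maps onto a flat one, then any finitely many elements of the kernel are fixed by some homomorphism from the free module to the kernel. Applying it to~\eqref{pure} gives $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compress}]
The image of $K$ lies in a finite $G$-subcomplex $F$ of $Y$. It suffices to map every such $F$ equivariantly to a finite $G$-subcomplex of dimension at most $d$.

Let $n=\dim F>d$, and note that $n\ge3$. List the conjugacy classes of subgroups so that their orders do not decrease. Let $H$ represent the first class that occurs among the stabilizers of $n$-cells of $F$. Put
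$$
B=(Y^H)^{(n-1)}\cup(Y^{>H})^{(n)},
$$
where the superscripts in parentheses denote skeleta. The space $B$ contains the $2$-skeleton of $Y^H$ and so is simply connected. The pair $(Y^H,B)$ is $(n-1)$-connected. By the relative Hurewicz theorem, $\pi_n(Y^H,B)$ is the module $M$ of Lemma~\ref{flat}.

The group $W_H$ acts freely on $F^H\setminus F^{>H}$. Consider the problem of deforming the inclusion $F^H\to Y^H$ into $B$, equivariantly and relative to $F^{>H}\cup(F^H)^{(n-2)}$. Its only obstruction is the equivariant cohomology class of the cochain
$$
C_n(F^H,F^{>H})\to M,\qquad c\mapsto[c].
$$
Since $F$ is finite, Lemma~\ref{flat} shows that this cochain is a coboundary. So the deformation exists.

Distinct translates of $F^H$ meet only where the deformation is stationary, so it extends equivariantly to $G\cdot F^H$. It moves only cells of orbit type $G/H$ and of dimension $n-1$ or $n$. The remaining cells form a subcomplex $F'$ of $F$. Indeed, an $n$-cell whose boundary meets a cell with stabilizer $H$ has its stabilizer inside $H$, and hence equal to $H$ by the choice of $H$.

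Extending by the identity on $F'$, we obtain a $G$-map $F\to F'\cup G\cdot B$. Its image lies in a finite $G$-subcomplex of dimension at most $n$ in which all stabilizers of $n$-cells come after $H$ in the list. After finitely many such steps the dimension drops, and we continue until it is at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
The lower bound is the fixed set property. For the upper bound, note that the sets $X^{N_p}$ are pairwise disjoint, since $N_pN_r=G$ for $p\ne r$. For each nonempty $X^{N_p}$ choose a cellular $G_p$-map to $K_p=D_{G_p}^{*\mu}$. Attach $X$ to $\bigsqcup K_p$ along these maps. This gives a $G$-map from $X$ to a finite fixed point free complex $K$. For large $H\supseteq N_p$ the set $K^H$ is either empty or equal to $K_p^{H/N_p}$. As $\ell(H)\le\ell(G)-1$, Theorem~\ref{compress} applies with $d=\max\{\mu,3\}+\ell(G)-2$.
\end{proof}

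For the exact results we need a version in which the fixed sets of $K_p$ have smaller dimension.

\begin{cor}
\label{glue}
Let $X$ be a finite fixed point free $G$-complex. Suppose that each nonempty $X^{N_p}$ has a $G_p$-map to a finite fixed point free $G_p$-complex $K_p$, and that $d_p$ is a nonnegative integer with $\dim K_p^L\le d_p/|L|$ for all $L\le G_p$. Then
$$
g_G(X)\le\max\Bigl\{\ell(G)+2,\ \max_{X^{N_p}\ne\emptyset}\bigl(d_p+1+\ell(N_p)\bigr)\Bigr\}.
$$
\end{cor}

\begin{proof}
Form $K$ as in the preceding proof, and let $d+1$ be the right-hand side. Let $H\supseteq N_p$ be large, with $K^H\ne\emptyset$. Put $j=\ell(H/N_p)$ and $e=d-\ell(N_p)$. Then $e\ge d_p$, $e\ge j+1$ and $|H/N_p|\ge j+1$. Hence
$$
\dim K^H\le\frac e{j+1}\le e-j=d-\ell(H),
$$
and Theorem~\ref{compress} applies.
\end{proof}

\section{Configuration-like spaces and their fixed sets}
\label{sec-conf}

The group $G$ acts on $\Map(G,\R^m)$ by $(g\phi)(x)=\phi(g^{-1}x)$. Thus a subgroup $L$ fixes $\phi$ if and only if $\phi$ is constant on every coset $Lx$.

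\begin{defn}
Let $V(m,G,k)\subset\Map(G,\R^m)$ consist of the maps all of whose level sets have fewer than $k$ elements. Let $V'(m,G,k)$ be the complement of the set of maps $(\phi_1,\dots,\phi_m)$ such that $\phi_1$ takes its maximum at least $k$ times and $\phi_2,\dots,\phi_m$ are constant.
\end{defn}

Both sets are open and fixed point free, and $V(m,G,k)\subseteq V'(m,G,k)$. The first is the space $V(m,q,k)$ of~\cite{kv}. As the complement of an invariant arrangement of linear subspaces, it is $G$-homotopy equivalent to a finite $G$-complex. We replace it by such a complex when applying the results of Sections~\ref{sec-genus} and~\ref{sec-quot} that require one.

\begin{defn}
Let $\Sigma_k$ be the space of probability measures on $G$ supported on fewer than $k$ points. Put
$$
J(m,G,k)=\Sigma_k*\Sigma_q^{*(m-1)} .
$$
After subdivision this is a finite fixed point free $G$-complex of dimension $(m-1)(q-1)+k-2$.
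\end{defn}

In these definitions we also allow $k=1$, when $V(m,G,k)$ and $\Sigma_k$ are empty. For a proper normal subgroup $N$ and $k'=\lceil k/|N|\rceil$ we have
\begin{equation}
\label{fixed}
\begin{aligned}
V(m,G,k)^N&=V(m,G/N,k'),\\
J(m,G,k)^N&=J(m,G/N,k').
\end{aligned}
\end{equation}

The first assertion of the next lemma is the covering argument of~\cite{kv}, written as a map.

\begin{lem}
\label{toJ}
Let $J=J(m,G,k)$. There is a $G$-map $V'(m,G,k)\to J$. If $J$ is nonempty, then $\dim J^L\le(\dim J)/|L|$ for every subgroup $L$.
\end{lem}

\begin{proof}
Put $n_1=k$ and $n_2=\dots=n_m=q$. Let $c_i$ be the $n_i$-th largest value of $\phi_i$, counted with multiplicity. The function $\max\{\phi_i-c_i,0\}$ depends continuously and equivariantly on $\phi$, and its support has fewer than $n_i$ points. These $m$ functions all vanish exactly when $\phi\notin V'(m,G,k)$. Dividing them by their total mass gives a point of $J$.

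The support of an $L$-invariant measure is a union of cosets of $L$. Hence
$$
\dim J^L+1=\sum_i\left\lfloor\frac{n_i-1}{|L|}\right\rfloor\le\frac{\dim J+1}{|L|},
$$
which implies the second assertion.
\end{proof}

\section{Bounds for the genus of configuration-like spaces}
\label{sec-bounds}

We begin with the upper bounds. The first one comes from looking for coincidences inside each coset of a subgroup separately.

\begin{lem}
\label{coind}
Let $H\le G$ have order $h\ge k$, and put
$$
d=\frac qh\bigl((m-1)(h-1)+k-2\bigr).
$$
Then $V(m,G,k)$ has a $G$-map to a finite fixed point free $G$-complex $K$ with $\dim K^L\le d/|L|$ for all $L\le G$.
\end{lem}

\begin{proof}
Restriction to $H$, followed by the map of Lemma~\ref{toJ}, is an $H$-map $u:V(m,G,k)\to J=J(m,H,k)$. Let $K=\Map_H(G,J)$ be the coinduced space, with the action $(g\xi)(x)=\xi(xg)$. It is a product of $q/h$ copies of $J$, and becomes a finite $G$-complex after subdivision. The required $G$-map sends $\phi$ to the function $x\mapsto u(x\phi)$.

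We have $K^L\cong\prod J^{H\cap xLx^{-1}}$, with one factor for each double coset $HxL$. In particular $K^G\cong J^H=\emptyset$. By Lemma~\ref{toJ},
$$
\dim K^L\le\sum_{HxL}\frac{\dim J}{|H\cap xLx^{-1}|}
=\dim J\sum_{HxL}\frac{|HxL|}{|H|\,|L|}=\frac d{|L|}. \qedhere
$$
\end{proof}

\begin{thm}
\label{upper}
For every finite group $G$ we have
$$
g_G(V(m,G,k))\le\beta,\qquad g_G(V'(m,G,k))\le\beta'.
$$
\end{thm}

\begin{proof}
A $p$-group has subgroups of every order dividing its own. So for $p$-groups the first bound follows from Lemma~\ref{coind} and the dimension bound.

Let $G$ be any other group. By~\eqref{fixed}, the set $V(m,G,k)^{N_p}$ is empty unless $p$ is active, and then it equals $V(m,G_p,k_p)$. Lemma~\ref{coind}, applied to $G_p$, supplies the complexes $K_p$ for Corollary~\ref{glue} with $d_p=\gamma(m,q_p,k_p)-1$.

For the second bound, map $V'(m,G,k)$ to $J(m,G,k)$. By~\eqref{fixed} and Lemma~\ref{toJ}, Corollary~\ref{glue} applies to this complex with $K_p=J(m,G_p,k_p)$ and $d_p=\dim K_p$.
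\end{proof}

We turn to the lower bounds. The next lemma follows Karasev's argument in~\cite{kar}. The gain comes from a more accurate estimate for the length of chains below an invariant partition.

\begin{lem}
\label{negl}
If $G$ is a $p$-torus, then $\widetilde H^i(V(m,G,k);\F_p)$ is negligible for $i<\gamma(m,q,k)-1$.
\end{lem}

\begin{proof}
All coefficients are in $\F_p$. Write $V=V(m,G,k)$ and $\Delta=\Map(G,\R^m)\setminus V$. Let $\Pi$ be the set of non-discrete partitions of $G$ in which every block has size $1$ or at least $k$, with coarser partitions regarded as larger. For $\pi\in\Pi$ let $E_\pi$ be the space of maps constant on the blocks of $\pi$. Then $\Pi$ is the intersection poset of the arrangement with union $\Delta$. The Goresky--MacPherson formula~\cite{gm} gives an isomorphism of vector spaces
\begin{equation}
\label{GM}
\widetilde H_i(V)\cong\bigoplus_{\pi\in\Pi}\widetilde H^{\codim E_\pi-2-i}(|\Pi_{<\pi}|),
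\end{equation}
where $|\cdot|$ denotes the order complex and $\widetilde H^{-1}(\emptyset)=\F_p$.

We recall why the right side, with $G$ permuting the summands, is the graded module of an invariant filtration of the left side. The projection $\bigcup_\pi E_\pi\times|\Pi_{\le\pi}|\to\Delta$ is proper and its fibres are cones, so it is an isomorphism on compactly supported cohomology. Filter its source by $\codim E_\pi$. The strata are $E_\pi\times(|\Pi_{\le\pi}|\setminus|\Pi_{<\pi}|)$. We obtain an equivariant spectral sequence whose first term is the right side of~\eqref{GM}, converging to $H_c^{mq-1-i}(\Delta)\cong\widetilde H_i(V)$. Orientation characters of $G$ are trivial modulo $p$. By~\eqref{GM} the first term and the limit have the same dimension, so the sequence degenerates.

A nontrivial orbit of partitions contributes an induced module. An invariant partition $\pi$ consists of the $q/h$ cosets of a subgroup of order $h\ge k$, and $\codim E_\pi=(q/h)m(h-1)$. Consider a chain from the discrete partition up to $\pi$. On any one coset it can change at most $h-k+1$ times, because the first change leaves at most $h-k+1$ blocks there. Hence
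$$
\dim|\Pi_{<\pi}|\le\frac qh(h-k+1)-2 .
$$
So $\pi$ contributes to~\eqref{GM} only if
$$
i\ge\frac qh\bigl(m(h-1)-(h-k+1)\bigr)=\frac qh\bigl((m-1)(h-1)+k-2\bigr).
$$
The last number is at least $\gamma(m,q,k)-1$. Passing to duals finishes the proof.
\end{proof}

\begin{thm}
\label{tori}
If $G$ is a $p$-torus, then $g_G(V(m,G,k))=\gamma(m,q,k)$.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{upper}. For $(m,k)=(1,2)$ we have $\gamma=1$, and the space is nonempty. Otherwise the space is connected, and Lemma~\ref{negl} and Theorem~\ref{karasev} give the lower bound.
\end{proof}

\begin{rem}
For the classical configuration space, where $k=2$, the genus is $(m-1)(q-q/p)+1$. Karasev~\cite[Section~7]{kar} asked whether it is at least $(m-1)(q-1)+1$. This fails whenever $m\ge2$ and $q>p$.
\end{rem}

Next we show that the term $\ell(N_p)$ in $\beta$ is needed. For this we contract fixed sets inside the whole space while keeping part of the symmetry.

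\begin{lem}
\label{contract}
Let $V=V(m,G,k)$, and let $M,Z$ be subgroups with $2|M|\le k-1$ and $Z\not\subseteq M$. Then there is a homotopy $\eta_t:V^Z\to V$ from the inclusion to a constant map with value in $V^M$, such that every element of $M$ that fixes $\phi$ also fixes $\eta_t(\phi)$ for all $t$.
\end{lem}

\begin{proof}
Choose $\psi:G\to\R^m$ with values in the open unit ball, whose level sets are the cosets $Mx$. The function
$$
\rho(\phi)=\min_{S\subseteq G,\ |S|=k}\diam\phi(S)
$$
is continuous and positive on $V$. First deform $\phi\in V^Z$ through $\phi_t=\phi+\frac t2\rho(\phi)\psi$, for $0\le t\le1$. If $S$ is a level set of $\phi_t$, then $\diam\phi(ZS)=\diam\phi(S)<\rho(\phi)$. Hence $|ZS|\le k-1$, and in particular $\phi_t\in V$.

Let $t=1$. If $x$ and $zx$ both lie in $S$, with $z\in Z$, then $\psi(zx)=\psi(x)$, so $z\in M$. As $Z\cap M$ is a proper subgroup of $Z$, the set $S$ contains at most half of each coset $Zx$. Thus all level sets of $\phi_1$ have at most $(k-1)/2$ elements.

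Next shrink $\phi_1$ into the open unit ball through the maps $\phi_1/(1+t\max|\phi_1|)$. Finally, fix distinct points $v_{Mx}$ outside that ball, one for each coset. Taking the cosets one at a time, move the values on $Mx$ linearly to $v_{Mx}$. At any moment a level set has at most $|M|$ moving elements and at most $(k-1)/2$ stationary ones, so we stay in $V$.

The final map does not depend on $\phi$ and is fixed by $M$. At every stage $\eta_t(\phi)=a\phi+b$, where the functions $a$ and $b$ are constant on the cosets $Mx$. This gives the last assertion.
\end{proof}

\begin{thm}
\label{lower}
Let $G=N\rtimes P$, where $P$ is a $p$-torus and $k>|N|$. Suppose that $N$ is generated by subgroups $Z_1,\dots,Z_s$ normalized by $P$, and by no proper subfamily of them. Then
$$
g_G(V(m,G,k))\ge\gamma\bigl(m,|P|,\lceil k/|N|\rceil\bigr)+s .
$$
\end{thm}

\begin{proof}
By Theorem~\ref{tori} we may assume $s\ge1$. Write $V=V(m,G,k)$, and write $\gamma$ for the first summand on the right. In the notation of Definition~\ref{def-U}, consider the closed $\widehat P$-invariant subspaces
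$$
U_j=\{[\phi,a]\in U(V):\ \phi\in V^{Z_i}\text{ for all }i>j\},\qquad 0\le j\le s .
$$
Here $U_s=U(V)$, and $U_0=V^N$ with $\widehat P$ acting through $P$.

Each inclusion $U_{j-1}\to U_j$ is null-homotopic. To see this, let $M$ be generated by the $Z_i$ with $i\ne j$. Then $Z_j\not\subseteq M$ and $2|M|\le|N|\le k-1$. Take $\eta_t$ from Lemma~\ref{contract} with $Z=Z_j$, and consider
$$
[\phi,a]\mapsto[\eta_t(\phi),(a_1,\dots,a_{j-1},0,\dots,0)].
$$
If $i\ne j$ and $Z_i$ fixes $\phi$, then it fixes $\eta_t(\phi)$. So the formula is well defined on $U_{j-1}$ and takes values in $U_j$. At $t=0$ it is the inclusion. At $t=1$ it is constant, because the value of $\eta_1$ is fixed by $Z_1,\dots,Z_{j-1}$.

A $\widehat P$-map on a finite complex $T$ that is null-homotopic as an ordinary map extends equivariantly to $T*\widehat P$: extend it over one cone and translate. Start with a finite $P$-complex $T$ equivalent to $V^N$ and repeat this $s$ times. We get a $\widehat P$-map
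$$
T*\widehat P^{*s}\to U(V).
$$
Its source is connected, and
$$
\widetilde H^i(T*\widehat P^{*s};\F_p)\cong\widetilde H^{i-s}(T;\F_p)\otimes\widetilde H^{s-1}(\widehat P^{*s};\F_p).
$$
By~\eqref{fixed} and Lemma~\ref{negl}, this $\widehat P$-module is negligible for $i<\gamma-1+s$. Lemma~\ref{mirror} and Theorem~\ref{karasev} now give $g_G(V)\ge g_{\widehat P}(U(V))\ge\gamma+s$.
\end{proof}

\section{Proofs of the coincidence theorems}
\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
As in~\cite{kv}, consider the $G$-map $\widehat f:X\to\Map(G,\R^m)$ given by $\widehat f(x)(g)=f(g^{-1}x)$. The set $A(f,k)$ is the preimage of the complement of $V(m,G,k)$. The set $A'(f_1,k)\cap A(f',q)$ is the preimage of the complement of $V'(m,G,k)$. Both inequalities follow from the preimage property and Theorem~\ref{upper}.
\end{proof}

This argument shows that $b(G,m,k)\le g_G(V(m,G,k))$. Conversely, take $X=V(m,G,k)$ and let $f$ be evaluation at the identity of $G$. Then $\widehat f$ is the inclusion and $A(f,k)$ is empty. Therefore
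\begin{equation}
\label{best}
b(G,m,k)=g_G(V(m,G,k)).
\end{equation}
Note also that, if $m\ge3$ and $p$ is active with $q_p=p^a$, then
$$
\gamma(m,q_p,k_p)\ge(m-1)(p^a-p^{a-1})+1\ge a+2 .
$$
Since $\ell(G)=a+\ell(N_p)$, the term $\ell(G)+2$ can then be dropped from the definition of $\beta$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Part (1) is~\eqref{best} together with Theorem~\ref{tori}.

For part (2), write $G=A\rtimes B$. Moving into $B$ the factors of $A$ on which $B$ acts trivially, we may assume that $A$ is the commutator subgroup. Let $p$ be active, and write $B=P\times B'$, where $P$ is the Sylow $p$-subgroup of $B$. A $p$-group acts trivially on a group of order $p$, so the Sylow $p$-subgroups of $G$ are abelian. Hence $G_p$ is abelian, $N_p=AB'$, and $G=N_p\rtimes P$.

Let $Z_1,\dots,Z_s$ be the factors of prime order of $A$ and of $B'$. They are normalized by $P$, and any subfamily generates a group whose order is the product of their orders. Thus no proper subfamily generates $N_p$, and $s=\ell(N_p)$. Theorem~\ref{lower} gives $b(G,m,k)\ge\gamma(m,q_p,k_p)+\ell(N_p)$. The maximum of these numbers over the active primes is $\beta$.

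For part (3), the fixed set property, \eqref{fixed} and Theorem~\ref{tori} give $b(G,m,k)\ge\gamma(m,q_p,k_p)$ for every active $p$. Also $b(G,m,k)\ge1$. So no term in the definition of $\beta$ exceeds $b(G,m,k)+\ell(G)+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{when}]
For $p$-tori the claim follows from Theorem~\ref{sharp}(1) and~\eqref{explicit}.

Suppose that $q$ is not a prime power and $m\ge2$. Then $\ell(G)+2<q\le\beta_0$. For an active prime $p$ we have
$$
k-1\ge|N_p|(k_p-1)\ge k_p-1+\ell(N_p),
$$
and therefore
$$
\gamma(m,q_p,k_p)+\ell(N_p)\le(m-1)(q_p-1)+k-1<\beta_0 .
$$
So $\beta<\beta_0$, as stated in the introduction.

Finally, let $G$ be a $p$-group that is not a torus. By Nagasaki's theorem~\cite{nag}, there are orthogonal representations $E,E'$ without nonzero fixed vectors, with $\dim E'<\dim E$, and a $G$-map $S(E)\to S(E')$ between their unit spheres. The complex $\Sigma_q^{*(m-1)}$ is the sphere of the sum of $m-1$ copies of the reduced regular representation. For large $m$ it therefore has $S(E)$ as a join factor. Replacing this factor by $S(E')$, we map $J(m,G,k)$ to a finite fixed point free complex of dimension less than $\beta_0-1$. Lemma~\ref{toJ} and~\eqref{best} complete the proof.
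\end{proof}

\begin{exa}
Let $G$ be the symmetric group on $n\ge3$ letters, and let $m\ge3$ and $k>n!/2$. The only active prime is $2$, the group $N_2$ is the alternating group $A_n$, and $\gamma(m,2,2)=m$. The subgroups generated by the cycles $(1\,2\,i)$, for $3\le i\le n$, satisfy the hypotheses of Theorem~\ref{lower} with $P=\langle(1\,2)\rangle$. Hence
$$
m+n-2\le b(G,m,k)\le m+\ell(A_n),
$$
whereas $\beta_0=(m-1)(n!-1)+k-1$.
\end{exa}

\end{document}
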